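\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\pref}{\mathrm{Pref}}
\newcommand{\SWp}{SW$^{+}$}
\newcommand{\yes}{$\checkmark$}

\title{Single-Winner Voting with Alliances:\\ One Inequality for Four Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pierczy\'nski and Szufa extended Plurality and Maximin to elections in which candidates form alliances. Their main result says that the extensions satisfy a list of axioms, four of which they call basic. We give a simpler proof. All four basic axioms are cases of one statement, that a losing alliance cannot win with a weaker slate, and this statement follows from one chain of inequalities common to all the rules. The result also needs two corrections. Lexicographic tie-breaking is incompatible with one of the basic axioms, and the rule SW-Plurality is not solitary-winner-consistent, even in the absence of ties. Both defects can be repaired, and our proof covers the original rules and the repaired ones together.
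\end{abstract}

\section{Introduction}\label{sec:intro}

The town of Ballotville is electing a mayor. Anna and Alan run for Party~A, and Bea and Ben run for Party~B. The hundred townspeople vote as follows:
\begin{align*}
40\text{ voters:}\quad & \text{Anna}\succ\text{Alan}\succ\text{Bea}\succ\text{Ben}\\
5\text{ voters:}\quad & \text{Alan}\succ\text{Bea}\succ\text{Anna}\succ\text{Ben}\\
25\text{ voters:}\quad & \text{Bea}\succ\text{Anna}\succ\text{Alan}\succ\text{Ben}\\
30\text{ voters:}\quad & \text{Ben}\succ\text{Anna}\succ\text{Bea}\succ\text{Alan}
\end{align*}
To keep party colleagues from taking votes away from each other, the town gives a candidate one point for each voter who prefers that candidate to everybody from the other party. Alan collects 45 points, Anna 40, Ben 30 and Bea 25, so Alan becomes the mayor.

Party~B holds an inquest. Should Ben have withdrawn? Should the party have split in two? Should it have nominated a double of Bea as well? Would it even have been better off if Ben had impressed fewer voters? The town clerk gives one answer to all four questions. In each scenario, every candidate on the new slate can be matched with one on the old slate who does at least as well against Party~A on every ballot. Hence nobody on the new slate gets more than 30 points, and Alan keeps at least 45.

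Anna has a better complaint. As the only nominee of Party~A she would have won, with 40 points against 30 and 30. As its only nominee, Alan would have lost to Bea by 45 points to 55.

\subsection{Our Contribution}

\citet{PS24} defined the rules IW-$f$ and SW-$f$ for $f\in\{\text{Plurality},\text{Maximin}\}$. Their main result (Theorems~1 and~2 of their paper) states that these rules satisfy four \emph{basic} axioms, monotonicity and majority consistency, that the two Maximin rules are Condorcet-consistent, that IW-$f$ is independent-winner-consistent, and that SW-$f$ is solitary-winner-consistent.

Their proof has a separate argument for each basic axiom. We replace the four arguments with the clerk's answer (Lemma~\ref{lem:weak}), whose proof is one chain of three inequalities. The scores enter through a single comparison principle, so Plurality and Maximin are handled together, and so are the IW and SW rules. We also do without the two descriptions of solitary winners (their Observations~1 and~2) on which the original proof relies. No outside result is used.

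Read literally, the result is false in two respects, so it cannot be proved word for word.
\begin{itemize}
\item \emph{Ties matter.} With lexicographic tie-breaking, no extension of Plurality or Maximin is independent of similar allies. The axiom holds as stated when ties are broken by a fixed voter's ranking. For an even number of voters, SW-Maximin needs one further tie-breaking step to be solitary-winner-consistent.
\item \emph{SW-Plurality is not solitary-winner-consistent.} Anna's complaint is a counterexample without ties. We amend the rule so that it has every property claimed for it.
\end{itemize}
Thus, with suitable tie-breaking, we prove all the claims about IW-Plurality, IW-Maximin and SW-Maximin, all the claims about SW-Plurality except the false one, and all the claims for the amended rule. Section~\ref{sec:proof} contains the proof and Section~\ref{sec:counter} the counterexamples.

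\subsection{Related Work}

The model, the axioms and the rules IW-$f$ and SW-$f$ are due to \citet{PS24}, and theirs is the only earlier proof that we know. Our comparison principle strengthens their Observation~3, by which scores do not drop when a candidate leaves. Our arguments for monotonicity and for majority, Condorcet and independent-winner consistency follow theirs. \citet{HP23} use the same feature of the maximin score to prove immunity to spoilers. The way we compare families of sets is known in order theory as the Smyth preorder \citep{Smyth78}.

Independence of similar allies is modeled on independence of clones \citep{Tideman87}, where ties cause similar trouble. We borrow the remedy of \citet{ZT89}, who let one voter's ranking break the ties of Ranked Pairs. \citet{Berker25} have recently used it to obtain composition consistency.

\section{Preliminaries}

An \emph{election} consists of a finite set $C$ of candidates, strict rankings (\emph{ballots}) $\succ_1,\dots,\succ_n$ of $C$ cast by $n$ voters, and a partition of $C$ into at least two \emph{alliances}. We write $A(x)$ for the alliance of~$x$. Its other members are the \emph{allies} of $x$, and the candidates outside it are the \emph{opponents} of~$x$. A \emph{rule} selects one winner in every election, and an alliance \emph{wins} if it contains the winner.

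Ties are resolved by an additional ballot $\succ_0$ that carries no points. We allow two conventions: $\succ_0$ is a copy of $\succ_1$ (\emph{voter tie-breaking}), or it is a fixed order of names (\emph{lexicographic tie-breaking}). A candidate \emph{beats} another if she has a higher score, or the same score and a higher place on ballot~0. The \emph{best} candidate in a set beats all the others in it. Let
\[
N(x,y)=\{i\in\{0,\dots,n\}: x\succ_i y\},\qquad \pref(x,y)=|N(x,y)\setminus\{0\}|.
\]
Primes will mark the corresponding objects in a second election $E'$ with the same voters.

\subsection{Standard Axioms}

A rule is \emph{majority-consistent} if it elects any candidate ranked first by more than $n/2$ voters. It is \emph{Condorcet-consistent} if it elects any $c$ with $\pref(c,x)>n/2$ for all $x\ne c$. To \emph{raise} $c$ is to move $c$ up on some ballots, keeping the order of the other candidates. A rule is \emph{monotone} if a winner who is raised remains the winner.

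\subsection{Standard Rules}

Fix $f\in\{\text{Plurality},\text{Maximin}\}$. The \emph{score of $x$ against} a nonempty set $R\subseteq C\setminus\{x\}$ is
\[
s(x,R)=\begin{cases}
\bigl|\bigcap_{y\in R}N(x,y)\setminus\{0\}\bigr| & \text{for Plurality},\\[2pt]
\min_{y\in R}\pref(x,y) & \text{for Maximin}.
\end{cases}
\]
\emph{Running $f$ on} a set $K$ elects the best $x\in K$ with respect to $s(x,K\setminus\{x\})$, or the only member of $K$ if $|K|=1$. Both formulas immediately give the following principle.

\begin{observation}\label{obs:compare}
If each set $N'(x',y')$ with $y'\in R'$ contains some set $N(x,y)$ with $y\in R$, then $s(x,R)\le s'(x',R')$.
\end{observation}

In particular, $s(x,R)$ depends only on the family $\{N(x,y):y\in R\}$, it cannot decrease when $R$ shrinks, and it is at most $\pref(x,y)$ for each $y\in R$.

\section{Axioms for Elections with Alliances}

We recall the axioms of \citet{PS24}.

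\subsection{Basic Axioms}

Allies $c$ and $c'$ are \emph{similar} if no ballot puts an opponent between them, that is, if $N(c,y)=N(c',y)$ for each opponent $y$. We include ballot~0 in this test. Under voter tie-breaking, this gives exactly the original notion. Under lexicographic tie-breaking it is a restriction, and Proposition~\ref{prop:lex} shows that one is needed.

\begin{definition}
A rule is \emph{basic} if it has the following four properties.
\begin{description}
\item[Ally-no-harm.] A losing alliance still loses after a member withdraws.
\item[Resistance to alliance-splitting.] Splitting a losing alliance in two does not change the winner.
\item[Alliance monotonicity.] A winning alliance still wins after a member is raised.
\item[Independence of similar allies.] Suppose that a candidate $c$ who is similar to an ally $c'$ withdraws. (a)~If their alliance was winning, it still wins. (b)~If it was losing, the winner does not change.
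\end{description}
\end{definition}

\subsection{Axioms for Individual Candidates}

\begin{definition}
A candidate $c$ is an \emph{independent winner} if she wins after $A(c)$ is split into $\{c\}$ and $A(c)\setminus\{c\}$. A rule is \emph{independent-winner-consistent} (IW-consistent) if it elects such a candidate whenever there is one.
\end{definition}

\begin{definition}
In an election with two alliances, $c$ is a \emph{solitary winner} if she wins after all her allies withdraw. A rule is \emph{solitary-winner-consistent} (SW-consistent) if it elects such a candidate whenever there is one.
\end{definition}

\section{The Rules and Their Properties}\label{sec:proof}

Each candidate has a \emph{standard score} $\sigma(x)=s(x,C\setminus\{x\})$ and an \emph{alliance-aware score} $\alpha(x)=s(x,C\setminus A(x))\ge\sigma(x)$. The \emph{leader} $\ell$ is the best candidate with respect to $\alpha$. Let $T=\{x:\alpha(x)>n/2\}$. Let $U$ be the set of all $x$ who, with score $\alpha(x)$, beat every opponent $y$ when $y$ is given the score $\pref(y,x)$.

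\begin{definition}
The rules are as follows.
\begin{itemize}
\item IW-$f$ elects the best member of $A(\ell)$ with respect to $\sigma$.
\item SW-$f$ runs $f$ on the first nonempty set among $T$, $\{\ell\}$.\footnote{For $T=\emptyset$, Definition~9 of \citet{PS24} speaks only of the $f$-score. Their proof, Section~6.1 and Appendix~C show that $\alpha$ is meant. Using $\sigma$ would violate ally-no-harm. With allies $a_1,a_2$, independents $b,c$, and the votes $2\times a_1a_2bc$, $2\times a_2a_1bc$, $3\times ba_1a_2c$, $2\times cba_1a_2$, the Plurality version would elect $b$, but it would elect $a_1$ once $a_2$ withdraws.}
\item \SWp-$f$ runs $f$ on the first nonempty set among $T$, $U$, $\{\ell\}$.
\end{itemize}
In the last two rules, we call the set on which $f$ is run the \emph{shortlist}.
\end{definition}

The first two rules are those of \citet{PS24}, and the third is our amendment.

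\begin{example}
For Plurality in Ballotville, the leader is Alan, $T=\emptyset$ and $U=\{\text{Anna}\}$. So SW-Plurality elects Alan, while \SWp-Plurality and IW-Plurality elect Anna.
\end{example}

\begin{observation}\label{obs:leader}
We have $T\subseteq U\subseteq A(\ell)$. Hence, under each of the rules, the winning alliance is $A(\ell)$.
\end{observation}

Indeed, opponents $x,y$ satisfy $\alpha(y)\le\pref(y,x)\le n-\alpha(x)$. The second inequality gives $T\subseteq U$. The first shows that a member of $U$ beats all her opponents with respect to $\alpha$, so none of them is the leader. In particular, when nobody has an ally, all the rules coincide with $f$.

\subsection{Weakening a Losing Alliance}

\begin{definition}
Let $A$ be an alliance in an election $E$, and call the candidates outside $A$ \emph{outsiders}. Obtain $E'$ by replacing $A$ with a set $A'$, divided into any number of alliances, while the outsiders keep their alliances and their order on every ballot. We say that $E'$ \emph{weakens} $A$ if there is a map $\pi\colon A'\to A$ such that
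\[
N'(x,y)\subseteq N(\pi(x),y)\qquad\text{for all $x\in A'$ and all outsiders $y$.}
\]
\end{definition}

\begin{lemma}\label{lem:weak}
Under each of the rules, if $A$ loses in $E$ and $E'$ weakens $A$, then an outsider wins in $E'$.
\end{lemma}

\begin{proof}
The leader $\ell$ of $E$ is an outsider. For each $x\in A'$,
\begin{equation}\label{eq:chain}
\alpha'(x)\;\le\;\alpha(\pi(x))\;\le\;\alpha(\ell)\;\le\;\alpha'(\ell).
\end{equation}
The middle step is the choice of $\ell$. The outer steps are Observation~\ref{obs:compare}, applied to the defining inclusions and to their complements $N(\ell,\pi(z))\subseteq N'(\ell,z)$, $z\in A'$, respectively. If equality holds throughout, then $\ell\succ_0\pi(x)$, and hence $\ell\succ'_0x$. So $\ell$ beats $x$ in $E'$, and the leader of $E'$ is an outsider.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $f\in\{\text{Plurality},\text{Maximin}\}$. Under either tie-breaking convention, IW-$f$, SW-$f$ and \SWp-$f$ are (1)~basic, (2)~monotone, and (3)~majority-consistent and, for Maximin, Condorcet-consistent. Moreover, (4)~IW-$f$ is IW-consistent and (5)~\SWp-$f$ is SW-consistent.
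\end{theorem}

\begin{proof}
(1) Withdrawing a member, splitting, and lowering a member all weaken an alliance, with $\pi(x)=x$. So does adding a member $c$ similar to $c'$, with $\pi(c)=c'$ and $\pi(x)=x$ otherwise. Lemma~\ref{lem:weak} therefore gives ally-no-harm and, in contrapositive form, alliance monotonicity and clause~(a). It also shows that an outsider still wins after the split of a losing alliance, and in clause~(b).

It is the same outsider. For an outsider $x$, neither operation changes the family of sets $N(x,y)$, whether $y$ ranges over her opponents or over all other candidates, since a withdrawn $c$ only duplicated the set $N(x,c')$. These families determine $\alpha(x)$, $\sigma(x)$, and whether $x$ lies in $T$ and in $U$. So $\ell$, $T$ and $U$, which involve only outsiders before and after, are unchanged, and so is the winner.

(2) Raise the winner $c$. By (1), $A(c)$ still wins. By Observation~\ref{obs:compare}, no score of $c$ falls and no score of another candidate rises, so $c$ still beats whomever she beat before. This settles IW-$f$. Next, whether an ally of $c$ lies in $T$ or $U$ does not depend on $c$. Thus each of these subsets of $A(c)$ can change only by gaining $c$. The shortlist therefore stays the same or becomes $\{c\}$, and $c$ wins on it.

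(3) The candidate $c$ in question has $\sigma(c)>n/2$. Hence $c\in T\subseteq A(\ell)$. Her score against any set exceeds $n/2$, while the score of any $x$ against a set containing $c$ is at most $\pref(x,c)<n/2$. So $c$ wins.

(4) Let $c$ win the election $E'$ in which she is split off from her alliance. By Lemma~\ref{lem:weak}, $A(c)$ wins in $E$. In $E'$ she is the leader, with $\alpha'(c)=\sigma(c)$, while $\alpha'(x)\ge\sigma(x)$ for all $x$. So $c$ is the best candidate with respect to $\sigma$, and she wins in $E$.

(5) Suppose that there are two alliances and the allies of $x$ withdraw. Then $x$ keeps her score $\alpha(x)$, and the alliance-aware score of each opponent $y$ becomes $\pref(y,x)$. Being alone in her alliance, $x$ wins exactly if she is the leader. Thus, under each of the rules, \emph{the set of solitary winners is $U$}. If $U\neq\emptyset$, the shortlist of \SWp-$f$ is $T\subseteq U$ or $U$ itself.
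\end{proof}

The rules SW-$f$ and \SWp-$f$ can differ only when $T=\emptyset\ne U$. For Maximin, this is purely a matter of tie-breaking.

\begin{corollary}\label{cor:maximin}
\SWp-Maximin is SW-Maximin with a particular way of breaking ties for the highest alliance-aware score. With that tie-breaking, SW-Maximin has all the properties (1)--(3) and is SW-consistent. For odd $n$, the two rules coincide.
\end{corollary}

\begin{proof}
For Maximin, the largest value of $\pref(y,x)$ over the opponents $y$ of $x$ is $n-\alpha(x)$. So each $x\in U$ has $\alpha(x)\ge n/2$. If $T=\emptyset\neq U$, then $n$ is even and all members of $U$ have the highest alliance-aware score, $n/2$.
\end{proof}

Table~\ref{tab:overview} collects the results.

\begin{table}[t]
\centering\small
\begin{tabular}{l|ccc|ccc}
\toprule
 & \multicolumn{3}{c|}{Plurality} & \multicolumn{3}{c}{Maximin}\\
 & IW & SW & \SWp & IW & SW & \SWp\\
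\midrule
Four basic axioms & \yes & \yes & \yes & \yes & \yes & \yes\\
Monotonicity & \yes & \yes & \yes & \yes & \yes & \yes\\
Majority consistency & \yes & \yes & \yes & \yes & \yes & \yes\\
Condorcet consistency & -- & -- & -- & \yes & \yes & \yes\\
IW consistency & \yes & -- & -- & \yes & -- & --\\
SW consistency & -- & fails & \yes & -- & odd $n$ & \yes\\
\bottomrule
\end{tabular}
\caption{Properties of the rules. A dash marks a property that is claimed neither here nor by \citet{PS24}.}\label{tab:overview}
\end{table}

\section{Why the Corrections Are Needed}\label{sec:counter}

\subsection{SW-Plurality}

\begin{proposition}
SW-Plurality is not SW-consistent, however ties are broken.
\end{proposition}

\begin{proof}
The rule elects Alan in Ballotville. Without Alan, the alliance-aware scores of Anna, Bea and Ben are 40, 30 and 30, so Anna is a solitary winner. Without Anna, the scores of Alan, Bea and Ben are 45, 55 and 30, so Alan is not one.
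\end{proof}

For $T=\emptyset$, the original argument shows that a solitary winner outscores her opponents. As the example shows, an ally who is not a solitary winner may still outscore her.

\subsection{Tie-Breaking}

\begin{proposition}\label{prop:lex}
Suppose that a rule agrees with lexicographic Plurality or Maximin whenever nobody has an ally. If similarity is tested only on the voters' ballots, the rule is not independent of similar allies.
\end{proposition}

\begin{proof}
Take the alliances $\{a,c\}$ and $\{b\}$ and the two votes $a\succ c\succ b$ and $b\succ a\succ c$, so that $a$ and $c$ are similar. Without $c$ the winner is $a$, and without $a$ the winner is $b$. If $b$ wins the full election, the withdrawal of $c$ violates clause~(b). Otherwise, the withdrawal of $a$ violates clause~(a).
\end{proof}

For IW-$f$ and SW-$f$, such ties are the only obstacle. These rules do not use $U$, so similarity on ballot~0 enters our proof only when equality holds throughout~\eqref{eq:chain} for the leader $x$ of $E'$. Hence, with lexicographic tie-breaking, they satisfy the unrestricted axiom in every election where no two opponents share the highest alliance-aware score.

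Finally, the extra tie-breaking step in Corollary~\ref{cor:maximin} cannot be dropped.

\begin{example}
Take the alliances $\{b,c\}$ and $\{a,d\}$. Voter~1 ranks $a\succ b\succ c\succ d$, voter~2 ranks $c\succ a\succ b\succ d$, and voters~3 and~4 rank $b\succ d\succ c\succ a$. Both conventions give the same ballot~0. The alliance-aware maximin scores of $a,b,c,d$ are $1,2,2,0$, so SW-Maximin elects $b$. However, $b\notin U$, because $\pref(a,b)=2$ and $a\succ_0b$. On the other hand, $c\in U$, because $\pref(a,c)=1$, $\pref(d,c)=2$ and $c\succ_0d$. So $c$ is a solitary winner and $b$ is not.
\end{example}

\section{Summary and Discussion}

The four basic axioms describe four ways of weakening a losing alliance, and inequality~\eqref{eq:chain} deals with all of them at once. Solitary winners are exactly the members of $U$, which explains both the failure of SW-Plurality and its repair.

Apart from Condorcet consistency, Theorem~\ref{thm:main} uses only three facts about the score: Observation~\ref{obs:compare}, the identity $s(x,\{y\})=\pref(x,y)$, and the bound $\sigma(c)>n/2$ for a candidate ranked first by a majority. It therefore also holds, for example, for every weighted average of the plurality and maximin scores. We have not examined the versions for the Schulze method and for nested alliances in the appendices of \citet{PS24}.

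\end{document}
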